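\documentclass[a4paper,11pt]{article}
\usepackage[textheight=236mm,textwidth=156mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,cite,microtype}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\allone}{\mathbbm{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\zh}{\{0,\frac{1}{2}\}}
\newcommand{\isclaim}{\renewcommand{\qedsymbol}{$\lozenge$}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{On the Complexity of Integer Programming\\ when the $\{0,1/2\}$-Closure is Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matching is the best-known integer program whose integer hull is obtained by adding all $\zh$-cuts. We study how much this property helps in general. We show that every integer program with $n$ variables that has it can be solved in time $2^{\tilde O(\sqrt n)}$, where $\tilde O$ hides factors polylogarithmic in the input length. A randomized algorithm achieves such a bound whenever a fixed number of rounds of Gomory-Chv\'atal cuts with a fixed denominator yields the integer hull. The exponent $\sqrt n$ is optimal, even if a single round of $\zh$-cuts produces a totally dual integral system, unless the known algorithms for learning parity with low noise can be substantially improved. A polynomial-time algorithm would solve that learning problem in polynomial time, even if it worked only for perfect matchings in hypergraphs with edges of size at most three.
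\end{abstract}

\section{Introduction}

Consider a system $Ax \le b$ with $A \in \Z^{m\times n}$, $b\in\Z^m$ and $m,n \ge 2$. We write $P$ for its solution set and $P_I$ for the convex hull of $P\cap\Z^n$. Every vector $u\ge0$ for which $u^TA$ is integral gives a \emph{Gomory-Chv\'atal cut} $u^TAx\le\lfloor u^Tb\rfloor$, and the points satisfying all these cuts form the \emph{Gomory-Chv\'atal closure} $P'$ \cite{Gom,Chv}. For an integer $q \ge 2$, the cut is a \emph{mod-$q$ cut} if $u\in\{0,\frac1q,\dots,\frac{q-1}q\}^m$ \cite{CFL}. A \emph{round} appends all mod-$q$ cuts, redundant or not, to the current system. Let $P^{(k)}_{1/q}(A,b)$ be the solution set after $k$ rounds, so that
\[
 P_I\subseteq P^{(k)}_{1/q}(A,b)\subseteq P .
\]
Mod-2 cuts are the \emph{$\zh$-cuts} of Caprara and Fischetti \cite{CF}, and $P_{1/2}(A,b):=P^{(1)}_{1/2}(A,b)$ is the \emph{$\zh$-closure}.

For the degree and nonnegativity constraints of the matching problem, one round of $\zh$-cuts gives the integer hull \cite{Edm} and even a totally dual integral (TDI) system \cite{CM}. Any description of this kind provides short certificates of infeasibility and optimality. Integer programming therefore lies in NP $\cap$ coNP under the promise $P'=P_I$ \cite{BP}, and in particular under the promise $P_{1/2}(A,b)=P_I$. The description does not provide an algorithm, because separating $\zh$-cuts is NP-hard \cite{CF}. Brugger and Schulz \cite{BS} showed that it is also NP-hard to recognize whether the $\zh$-closure is integral, or whether its description is TDI. We address the question that lies behind these recognition problems: How fast can an integer program be solved once its $\zh$-closure is known to be integral?

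For unrestricted multipliers, the question goes back to Chv\'atal \cite{Chv}, who asked whether 0/1 programs that need a bounded number of rounds are solvable in polynomial time (see \cite{DP}). Cornu\'ejols, Lee and Li \cite{CLL} give polynomial-time algorithms for special classes with $P'=P_I$, and a Lenstra-type algorithm that is exponential in $n$. Del Pia \cite{DP} recently proved that 0/1 programming with $P'=P_I$ is as hard as lattice problems. This does not decide the case of the stronger promise $P_{1/2}(A,b)=P_I$. For the $\zh$-closure, polynomial-time algorithms are known under structural assumptions on $A$ modulo~2 \cite{CF}, and Brandl and Schulz \cite{BrS} give an approximation scheme when $b>0$. To our knowledge, no exact algorithm subexponential in $n$ was known, and neither was any evidence against a polynomial one.

We provide both. By \emph{solving} the integer program $\max\{c^Tx \colon x\in P\cap\Z^n\}$ we mean finding an optimal solution or reporting infeasibility or unboundedness. Throughout, $\ell$ is the encoding length of the input.

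\begin{theorem}\label{thm:one}
If $P_{1/2}(A,b)=P_I$, then the integer program, as well as the membership and separation problems for $P_I$, can be solved deterministically in time $m^{O(\sqrt n)}\,\ell^{O(1)}$.
\end{theorem}

The reduction in \cite{BS} starts from \textsc{Stable Set} and has a linear number of variables and constraints. Under the exponential time hypothesis \cite{IPZ}, it thus excludes time $2^{o(n)}$ both for checking the promise and for separating $\zh$-cuts in general. The algorithm of Theorem~\ref{thm:one} does neither. With a different method, the square root persists for any fixed number of rounds and any fixed modulus.

\begin{theorem}\label{thm:rounds}
Given $q\ge2$ and $k\ge1$ with $P^{(k)}_{1/q}(A,b)=P_I$, the same problems can be solved by a randomized algorithm with error probability at most $\frac13$ in time $2^{O(q^k\sqrt n\,\log^2\ell)}$.
\end{theorem}

For inputs of length polynomial in $n$, this is subexponential for up to $0.49\log_2n$ rounds of $\zh$-cuts.

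A lower bound cannot come from NP-hardness unless NP $=$ coNP. Ours rests on \emph{learning parity with noise} (LPN), in the low-noise regime used for public-key encryption since the work of Alekhnovich \cite{Ale}.
\begin{quote}
Let $d$ be a power of four. Choose $G\in\F_2^{4d\times d}$, $w\in\F_2^d$ and $y\in\F_2^{4d}$ uniformly, and let the entries of $e\in\F_2^{4d}$ be 1 with probability $\eta:=1/(4\sqrt d)$, all independently. Distinguish $(G,Gw+e)$ from $(G,y)$.
\end{quote}
A randomized algorithm \emph{breaks LPN} if its acceptance probabilities on the two distributions differ by at least $d^{-O(1)}$ for all large $d$. The fastest known algorithms take time $2^{\Theta(\sqrt d)}$ (see \cite{CS}).

\begin{theorem}\label{thm:lower}
Unless LPN can be broken in time $2^{o(\sqrt d)}$, no randomized algorithm decides in time $2^{o(\sqrt n)}\,\ell^{O(1)}$ whether $P\cap\Z^n\ne\emptyset$ under the promise $P_{1/2}(A,b)=P_I$. This holds even when $P$ is bounded, $m=O(n)$, the entries of $A$ lie in $\{0,\pm1,\pm2\}$, and $Ax\le b$ together with its $\zh$-cuts is promised to be TDI.
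\end{theorem}

Under this assumption, the complexity is thus $2^{\tilde\Theta(\sqrt n)}$ for every fixed number $k \ge 1$ of rounds of $\zh$-cuts. We prove the three theorems in Sections~\ref{sec:one}--\ref{sec:lower}. Section~\ref{sec:further} contains consequences for dual bounds, ideal binary clutters and matrices with bounded subdeterminants. There we also show that perfect matching remains as hard as LPN under the TDI promise as soon as edges of size three are allowed.

\section{Proof of Theorem 1}\label{sec:one}

Both of our algorithms solve the following \emph{threshold problem} for the relevant closure $Q$, and they do so without any promise.
\begin{quote}
Given $K=\{x\colon c^Tx\ge\gamma\}$ with $c$ and $\gamma$ integral, either find a point of $Q\cap K$ or assert that $P\cap K$ contains no integral point.
\end{quote}
In the second case we say that the algorithm \emph{fails}.

\begin{claim}\label{cl:threshold}
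If $Q=P_I$, then the integer program and the membership and separation problems for $P_I$ reduce in polynomial time to the threshold problem.
\end{claim}
\begin{proof}\isclaim
A halfspace meets $P_I$ exactly when it contains an integral point of $P$. So the outcome tells us whether $P_I\cap K=\emptyset$. Taking $c=0$ and $\gamma=0$ decides feasibility. A nonempty $P_I$ has the same recession cone as $P$, and it is described by inequalities of polynomial encoding length \cite[Chapters 16 and 17]{Sch}. Hence linear programming detects unboundedness, and binary search finds any finite optimal value.

To find an optimal solution, we may assume that $A$ has full column rank, by a unimodular change of variables. For a sufficiently large integer $\Omega$ of polynomial encoding length, the function
\[
 \Omega^{n+1}c^Tx+\Omega^n\allone^TAx+\sum_{i=1}^n\Omega^{i-1}x_i
\]
decreases along every extreme ray of $P_I$ and is maximized at a vertex that is optimal for $c$. The coordinates of this vertex are the last $n$ signed digits of the optimal value in base $\Omega$. Finally, separation and membership reduce to optimization \cite[Theorem 6.4.9]{GLS}.
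\end{proof}

Rows with slack zero can be handled by Gaussian elimination, as in \cite{CFL}, and cuts that use few rows can be enumerated, as in \cite{BrS}. The difficulty comes from rows with small positive slack. If there are many independent ones, we examine recursively the face on which they are tight, and then cut it off.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $s(x)=b-Ax$ be the slack vector. For $t\in\R^m$ and $U\subseteq[m]$, put $t(U)=\sum_{i\in U}t_i$. Let $v_i\in\F_2^{n+1}$ be row $i$ of $(A\ b)$ modulo 2, and let $\rk(U)$ be the rank of $\{v_i\colon i\in U\}$. Call $U$ \emph{odd} if $\sum_{i\in U}v_i=(0,\dots,0,1)$. Rewriting the cuts in terms of slacks gives
\begin{equation}\label{eq:slack}
 P_{1/2}(A,b)=\Big\{x\in P\colon \sum_{i \in U} s_i(x)\ge1\text{ for all odd }U\Big\}.
\end{equation}
Put $r=\lceil\sqrt{n+1}\,\rceil$. For $Z\subseteq[m]$, let $F_Z$ be the set of points of $P\cap K$ at which all rows in $Z$ are tight. Let $Q_Z$ consist of the points of $F_Z$ that satisfy the inequalities in \eqref{eq:slack} with $|U\setminus Z|\le3r$. On $F_Z$, such an inequality depends only on $U\setminus Z$, and Gaussian elimination decides whether a given set arises in this way. So we can write down $Q_Z$ in time $m^{O(r)}\ell^{O(1)}$. It contains all integral points of $F_Z$.

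\begin{claim}\label{cl:light}
Let $x\in Q_Z$ and $S(x):=\{i\colon s_i(x)\le\frac1{2r}\}$. If $\rk(S(x))<\rk(Z)+r$, then $x\in P_{1/2}(A,b)$.
\end{claim}
\begin{proof}\isclaim
Otherwise, choose an odd set $U$ of total slack less than 1 such that $T=U\setminus Z$ is minimal. The vectors $v_i$, $i\in T$, are linearly independent modulo the span of $\{v_i \colon i \in Z\}$. Indeed, a dependency is a set $U'\subseteq T\cup Z$ that meets $T$ and whose vectors sum to zero, and then $U\triangle U'$ contradicts the choice of $U$. As $Z \subseteq S(x)$, we get $|T\cap S(x)|<r$. Moreover, $|T\setminus S(x)|<2r$ since the total slack is less than 1. Thus $|T|\le3r$, contradicting $x\in Q_Z$.
\end{proof}

The procedure $\textsc{Search}(Z)$ starts with $\mathcal L=\emptyset$ and repeats the following steps.
\begin{enumerate}
\item Compute an optimal solution $(x,t)$ of
\begin{equation}\label{eq:qp}
 \min\big\{\|t\|_2^2\colon x\in Q_Z,\ 0\le t\le\allone,\ t\le s(x),\ t(L)\ge1\text{ for all }L\in\mathcal L\big\}.
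\end{equation}
If \eqref{eq:qp} is infeasible, fail.
\item If $\rk(S(x))<\rk(Z)+r$, return $x$.
\item Choose $L\subseteq S(x)$ with $|L|=r$ and $\rk(Z\cup L)=\rk(Z)+r$, and call $\textsc{Search}(Z\cup L)$. If this returns a point, return it. Otherwise, add $L$ to $\mathcal L$.
\end{enumerate}
The recursion has depth at most $(n+1)/r\le r$. By Claim~\ref{cl:light}, every returned point lies in $P_{1/2}(A,b)\cap K$.

\begin{claim}\label{cl:search}
$\textsc{Search}(Z)$ executes Step 3 at most $4rm+1$ times. If it fails, then $F_Z$ has no integral point.
\end{claim}
\begin{proof}\isclaim
Let $(x,t)$ and $(x',t')$ be the solutions in two consecutive iterations. The second is feasible for the first program, so $t^T(t'-t)\ge0$ by convexity. The set $L$ added in between has $t(L)\le\frac12$ and $t'(L)\ge1$. Therefore
\[
 \|t'\|_2^2\ge\|t\|_2^2+\|t'-t\|_2^2\ge\|t\|_2^2+\tfrac1{4r}.
\]
The first statement follows because the objective never exceeds $m$.

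For the second, use downward induction on $\rk(Z)$. An integral point $y\in F_Z$ lies in no $F_{Z\cup L}$ with $L\in\mathcal L$, so every such $L$ contains a row with $s_i(y)\ge1$. Then $y$ and $t_i=\min\{1,s_i(y)\}$ are feasible for \eqref{eq:qp}, and the procedure does not fail.
\end{proof}

Thus $\textsc{Search}(\emptyset)$ solves the threshold problem with at most $(4rm+2)^r$ calls. If there is any recursive call, then $r\le m$. Since convex quadratic programs can be solved in polynomial time \cite{KTK}, the total time is $m^{O(r)}\ell^{O(1)}$. Claim~\ref{cl:threshold} completes the proof.
\end{proof}

\section{Proof of Theorem 2}\label{sec:rounds}

Iterating the enumeration above would raise the number of inequalities to a power of order $\sqrt n$ in every round. Instead, we list nearly tight inequalities only until the list becomes long. We then show that the integral points with small average slack on a long list can be caught by few affine subspaces of large codimension.

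This step is inspired by Lovett's theorem that a 0/1 matrix of rank $n$ has a constant submatrix of density $2^{-\tilde O(\sqrt n)}$ \cite{Lov}, and by Rothvoss's proof of it through hyperplane rounding \cite{Rot}; see \cite{HMST} for integer matrices with small average entry. We need an algorithmic version in which the columns, here the integral points, are unknown, and in which the two densities are very different. We prove it from scratch.

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
We solve the threshold problem for $Q=P^{(k)}_{1/q}(A,b)$. Put
\begin{gather*}
 B=q^k,\qquad r=\lceil\sqrt{n+1}\,\rceil,\qquad \varepsilon=\tfrac1{8(n+1)},\qquad \Gamma=2+2\ln\tfrac1{2\varepsilon},\\
 a=1000\,rB\lceil\Gamma\rceil,\qquad \nu=\lceil\log_2(n+1)\rceil,\qquad N=2^{a(\nu+1)}.
\end{gather*}
Thus $\log N=O(B\sqrt n\log^2n)$. In this proof, ``polynomial'' without further qualification means polynomial in $\ell$ and $B$.

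\medskip\noindent\emph{Listing inequalities.}
We identify an inequality with its slack function, and a rational affine function with its coefficient vector in $\Q^{n+1}$. A subproblem is given by a set $Z$ of $O(n)$ such functions of polynomial encoding length. Let $X_Z$ be the set of integral points of $P\cap K$ at which all functions in $Z$ vanish. Let $\Lambda$ be the image of $\Z^{n+1}$ in $\Q^{n+1}/\operatorname{span}(Z)$. This is a lattice, and a basis can be computed in polynomial time. Ranks and congruences below refer to $\Lambda$. Its elements have well-defined values wherever $Z$ vanishes, and these values are integers on $X_Z$.

Let $S_0=\{s_1,\dots,s_m,1\}\subseteq\Lambda$. Let $M_j$ be the set of finite sums of elements of $S_j$, with repetitions allowed, and let
\[
 S_{j+1}=\{g\in\Lambda\colon qg+q-1\in M_j\}.
\]
By induction, $1 \in M_j\subseteq S_{j+1}$, and all elements of $M_j$ are nonnegative on $X_Z$. If $g$ is a mod-$q$ cut derived from inequalities in $S_j$, then $qg+i\in M_j$ for some $i \in \{0,\dots,q-1\}$, so $g\in S_{j+1}$. Hence $S_k$ contains all inequalities defining $Q$.

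\begin{claim}\label{cl:list}
Let $x$ be a point of polynomial encoding length at which $Z$ vanishes. In time $(N\ell)^{O(1)}$, we can obtain one of the following:
\begin{enumerate}
\item[(i)] some $g\in M_k$ with $g(x)<0$;
\item[(ii)] $N$ elements $g \in M_k$ with $g(x)<B$ that are pairwise incongruent modulo $B$;
\item[(iii)] the conclusion that $x\in Q$.
\end{enumerate}
The functions found have representatives whose encoding length is bounded by a polynomial that does not depend on $Z$ or $x$.
\end{claim}
\begin{proof}\isclaim
Let $B_j=q^{k-j}$. For $j=0,\dots,k$, we construct a list $R_j\subseteq S_j$ with the following property:
\begin{quote}
For every $g\in S_j$ with $g(x)<B_j-1$, some $g'\in R_j$ satisfies $g'\equiv g \pmod{B_j}$ and $g'(x)\le g(x)$.
\end{quote}
Take $R_0=S_0$. If an element of $R_j$ is negative at $x$, we have (i). Otherwise, the property shows that all of $S_j$ is nonnegative at $x$. For $j=k$, this gives (iii).

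For $j<k$, consider the digraph on $\Lambda/B_j\Lambda$ with an arc of length $g(x)$ from $f$ to $f+g$ for all $f$ and all $g\in R_j$. Run Dijkstra's algorithm from $0$ until it has settled either $N$ nodes or all nodes at distance less than $B_j-1$, whichever comes first. For each settled node, the shortest path gives an element $f\in M_j$ in that residue class. If there are $N$ of them, we have (ii). Otherwise, let $R_{j+1}$ consist of those functions $(f-q+1)/q$ that belong to $\Lambda$.

To verify the property, let $g\in S_{j+1}$ with $g(x)<B_{j+1}-1$. Then $qg+q-1$ is a sum of elements of $S_j$, and its value at $x$ is less than $B_j-1$. All summands are nonnegative at $x$, so each has value less than $B_j-1$ and can be replaced by its counterpart in $R_j$. Hence we found some $f\equiv qg+q-1\pmod{B_j}$ with $f(x)\le qg(x)+q-1$, and $g'=(f-q+1)/q$ is as required.

Every path has fewer than $N$ arcs. So each function is obtained as a combination of $s_1,\dots,s_m,1$ with coefficients in $\frac1B\Z$ of absolute value at most $(N+q)^k$. We use this combination as its representative.
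\end{proof}

\noindent\emph{Halving a long list.}
The weights in the next proof are a one-sided approximation of Lewis weights \cite{Lew}.

\begin{claim}\label{cl:signs}
Given a rational subspace $V\subseteq\R^p$ of dimension at most $D$, where $D\ge1$, we can sample $\sigma\in\{\pm1\}^p$ in time polynomial in the input such that $\sigma$ and $-\sigma$ have the same distribution and
\[
 \E\big[(\sigma^Tu)^2\big]\ge\frac{\|u\|_1^2}{13D}\qquad\text{for all }u\in V.
\]
\end{claim}
\begin{proof}\isclaim
Assume $V \ne \{0\}$. For positive weights $w_1,\dots,w_p$, let $\Pi$ be the orthogonal projection onto $\{(u_i/\sqrt{w_i})_i\colon u\in V\}$. Its diagonal entries are
\[
 \tau_i=\max_{0\ne u\in V}\frac{u_i^2/w_i}{\sum_ju_j^2/w_j}\le 1,
\]
and they sum to at most $D$. Start with $w_i=1/p$ for all $i$. As long as $\tau_i>4w_i$ for some $i$, double $w_i$. This at most halves $\tau_i$ and does not decrease any other $\tau_j$. So $w_i<\tau_i$ holds from the first doubling of $w_i$ on. After at most $p\log_2p$ steps, we therefore have $\tau_i\le4w_i$ for all $i$ and $\sum_iw_i\le D+1$.

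Let $\xi\in\R^p$ be standard Gaussian and let $\sigma_i$ be the sign of $(\Pi\xi)_i$. If $\tau_i=0$, then coordinate $i$ vanishes on $V$, and we toss a fair coin. Given $u\in V$, put $v_i=u_i/\sqrt{w_i}$. The variable $(\Pi\xi)_i$ has variance $\tau_i$, and its covariance with $\xi^Tv$ is $v_i$. Hence
\[
 \E\big[(\sigma^Tu)(\xi^Tv)\big]=\sqrt{\tfrac2\pi}\sum_{i\colon\tau_i>0}\frac{u_iv_i}{\sqrt{\tau_i}}\ge\frac{\|v\|_2^2}{\sqrt{2\pi}}.
\]
Two applications of the Cauchy--Schwarz inequality give
\[
 \E\big[(\sigma^Tu)^2\big]\ge\frac{\|v\|_2^2}{2\pi}\ge\frac{\|u\|_1^2}{2\pi(D+1)}\ge\frac{\|u\|_1^2}{13D}.\qedhere
\]
\end{proof}

We analyze the algorithm with exact Gaussians. Only signs are used, so $\sigma$ can be sampled with total variation error $2^{-t}$ at a cost polynomial in $t$ and the input. Finite precision therefore affects none of our bounds.

Let $T\subseteq M_k$ have size $2p$ and rank at most $D$. To \emph{halve} $T$, split it uniformly at random into pairs $(g_i,g_i')$. Apply Claim~\ref{cl:signs} to the space of vectors $(f(g_i)-f(g_i'))_{i \in [p]}$, where $f$ ranges over the linear functionals on the real span of $T$. Keep $g_i$ if $\sigma_i=1$, and keep $g_i'$ otherwise.

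Write $\bar g_T$ for the average of the functions in $T$. For the analysis, fix $y\in X_Z$ and put
\[
 \mu(T)=\bar g_T(y),\qquad \dev(T)=\frac1{|T|}\sum_{g\in T}|g(y)-\mu(T)|.
\]
Halving changes $\mu$ by the symmetric random variable $\Delta=\sigma^Tu/(2p)$, where $u_i=g_i(y)-g_i'(y)$. The expectation of $|u_i|$ is at least its value for two independent elements of $T$, which is at least $\dev(T)$. Claim~\ref{cl:signs} and Jensen's inequality now give
\begin{equation}\label{eq:var}
 \E[\Delta^2]\ge\frac{\dev(T)^2}{52D}.
\end{equation}

\begin{claim}\label{cl:flat}
Let $T_0\subseteq M_k$ have rank $D\ge r$, let $|T_0|\ge2^a$ be a power of two, and obtain $T_{t+1}$ by halving $T_t$. Put $\lambda=\lceil2D/r\rceil$ and $\rho=e^{-\lambda\Gamma B}$. If $\mu(T_0)\le B$, then there is some $t<a$ for which the following event has probability at least $\rho/4$: all but at most $2\varepsilon|T_t|$ functions in $T_t$ take the same value at $y$, and this value lies in $\{0,\dots,B+1\}$.
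\end{claim}
\begin{proof}\isclaim
Define
\[
 \theta(z)=\max\{\operatorname{dist}(z,\Z),\varepsilon\},\qquad
 \phi(\mu)=\exp\Big(-\lambda\int_0^\mu\frac{dz}{\theta(z)}\Big).
\]
The integral over a unit interval is $\Gamma$. So $\phi$ is decreasing, $\phi(0)=1$, $\phi(B)=\rho$ and $\phi(B+1)\le\rho/4$.

Let $\delta\ge0$ and $\beta=\delta/\theta(\mu)$. Since $\theta$ is 1-Lipschitz, we have $\phi(\mu-\delta)\ge(1+\beta)^\lambda\phi(\mu)$. If $\beta<1$, we also have $\phi(\mu+\delta)\ge(1-\beta)^\lambda\phi(\mu)$. Expand the powers, using both bounds if $\beta<1$ and only the first if $\beta\ge1$. As $\lambda\ge2$, this gives
\begin{equation}\label{eq:convex}
 \frac{\phi(\mu-\delta)+\phi(\mu+\delta)}2\ge\Big(1+\frac12\binom\lambda2\beta^2\Big)\phi(\mu)\ge\Big(1+\frac{\lambda^2\beta^2}8\Big)\phi(\mu).
\end{equation}

Call $T$ \emph{flat} if $\dev(T)\le\varepsilon$. All values $g(y)$ are integers, so $\dev(T)\ge\operatorname{dist}(\mu(T),\Z)$. Hence $\dev(T)\ge\theta(\mu(T))$ whenever $T$ is not flat. Let $\Phi_t=\E[\phi(\mu(T_t))]$, and let $\Psi_t$ be the contribution of flat sets $T_t$ to this expectation. By \eqref{eq:var}, \eqref{eq:convex} and the symmetry of $\Delta$,
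\[
 \Phi_{t+1}\ge\Phi_t+\kappa(\Phi_t-\Psi_t),\qquad\text{where }\kappa=\frac{\lambda^2}{416D}.
\]
Here $\kappa\le1$, because $\lambda\le3D/r$ and $D\le r^2$. We have $\Phi_t\ge\Phi_0\ge\rho$. We also have $\Phi_t\le1$, because all values $g(y)$ are nonnegative. If $\Psi_t<\rho/2$ for all $t<a$, then
\[
 1\ge\Phi_a\ge(1+\kappa/2)^a\rho\ge\exp(a\kappa/4-\lambda\Gamma B).
\]
This implies $a\le1664\,D\Gamma B/\lambda\le832\,r\Gamma B$, contrary to the choice of $a$.

So $\Psi_t\ge\rho/2$ for some $t<a$. Sets with $\mu(T_t)>B+1$ contribute at most $\rho/4$ to $\Psi_t$. Hence, with probability at least $\rho/4$, the set $T_t$ is flat and $\mu(T_t)\le B+1$. In that case let $j$ be an integer nearest to $\mu(T_t)$. Every value other than $j$ is at distance at least $\frac12$ from $\mu(T_t)$, so at most $2\varepsilon|T_t|$ functions take such a value.
\end{proof}

\begin{claim}\label{cl:cover}
Given a list as in Claim~\ref{cl:list}(ii) and an inverse polynomial $\delta>0$, a randomized algorithm finds, in time $N^{O(1)}\ell^{O(Br)}$, a sublist $T$ of some rank $D\ge r$ and a family $\mathcal L$ of at most $\ell^{O(BD/r)}$ subsets of $\Lambda$. Each of these subsets has size at most $D$ and rank at least $D/3$. For every $y\in X_Z$, the probability that $\bar g_T(y)\le B$ and no $L\in\mathcal L$ vanishes at $y$ is at most $\delta$.
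\end{claim}
\begin{proof}\isclaim
Start with the whole list as $T$. Let $D$ be its rank, and let $\rho$ be as in Claim~\ref{cl:flat}. A \emph{trial} chooses $t\in\{0,\dots,a-1\}$ and $j\in\{0,\dots,B+1\}$ uniformly and halves $T$ exactly $t$ times, which gives a set $T'$. It then greedily removes disjoint linearly independent sets of size $\lfloor D/2\rfloor+1$ from $T'$ until at least half of $T'$ is gone.
\begin{itemize}
\item If this succeeds, it picks one of the removed sets $J$ uniformly and adds $\{g-j\colon g\in J\}$ to $\mathcal L$. This set has rank at least $\lfloor D/2\rfloor$.
\item If it gets stuck, more than half of $T'$ remains and has rank at most $D/2$. We then discard $\mathcal L$ and \emph{restart} with $|T'|/2$ of the remaining functions as the new list $T$.
\end{itemize}
We stop after $\lceil8a(B+2)\rho^{-1}\ln(\nu/\delta)\rceil$ trials without a restart.

A restart divides $|T|$ by at most $2^a$ and the rank by at least 2. After at most $\nu$ restarts, we still have $|T|\ge2^a\ge B^r$. A subgroup of $\Lambda$ of rank $D$ meets at most $B^D$ residue classes modulo $B$, so $D\ge r\ge2$. Since $(n+1)/2^\nu\le1$, there are in fact fewer than $\nu$ restarts. The bounds on the ranks, on $|\mathcal L|$ and on the time follow, using $\rho^{-1}=n^{O(BD/r)}$.

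Now consider one of the at most $\nu$ lists $T$, and suppose that $\bar g_T(y)\le B$. By Claim~\ref{cl:flat}, with probability at least $\rho/(4a(B+2))$, a trial has $g(y)=j$ for all but at most $2\varepsilon|T'|$ functions in $T'$. Unless it restarts, it removes at least $|T'|/(2(n+1))=4\varepsilon|T'|$ sets. At least half of them contain no exceptional function. So each trial restarts or produces a set vanishing at $y$ with probability at least $\rho/(8a(B+2))$. The probability that we stop at this list without such a set is at most $\delta/\nu$.
\end{proof}

\noindent\emph{The algorithm.}
We use the ellipsoid method in the round-or-cut manner of \cite{CFLP}. By \cite[Theorem 6.4.1]{GLS}, emptiness of a polyhedron defined by inequalities of encoding length at most $\varphi$ can be decided in time polynomial in $n$ and $\varphi$, given a separation oracle. Suppose that every query is answered by a violated inequality of length at most $\varphi$. Such a run is a legitimate run for the empty set, so it ends after polynomially many queries and declares emptiness. It is also a legitimate run for the polyhedron defined by the answers. Hence the answers have no common solution.

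The procedure $\textsc{Branch}(Z)$ runs this method and fails if emptiness is declared. If a query point $x$ is not in $K$, or if some function in $Z$ does not vanish at $x$, it answers with the corresponding inequality. Otherwise, it applies Claim~\ref{cl:list}.
\begin{itemize}
\item In case (i), it answers with $g\ge0$.
\item In case (ii), it computes $T$ and $\mathcal L$ by Claim~\ref{cl:cover} and calls $\textsc{Branch}(Z\cup L)$ for each $L\in\mathcal L$. If a call returns a point, it returns that point. If all calls fail, it answers with $\bar g_T\ge B$, which $x$ violates.
\item In case (iii), it returns $x$.
\end{itemize}
By the last part of Claim~\ref{cl:list}, a single polynomial $\varphi$ bounds the length of all answers and of all functions added to $Z$, at every depth. Moreover, $|Z|\le3(n+1)$ throughout. So each call makes at most $p$ queries for a fixed polynomial $p$. We take $\delta=1/(3p(n+2))$.

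Every returned point lies in $Q\cap K$. Suppose that $X_\emptyset$ contains a point $y$, and say that a call is \emph{relevant} if $y\in X_Z$. A relevant call that fails has given an answer that $y$ violates, and this answer must have the form $\bar g_T\ge B$. So either the event bounded in Claim~\ref{cl:cover} occurred at one of its queries, or it made a relevant recursive call and the first such call failed. By induction on the depth, $\textsc{Branch}(\emptyset)$ fails with probability at most $(n+2)p\delta=\frac13$.

Finally, a query leads to at most $\ell^{O(BD/r)}$ recursive calls for some $D\ge r$, and each of them increases $\dim\operatorname{span}(Z)$ by at least $D/3$. Since $p\le\ell^{O(B)}$, induction shows that, for a sufficiently large constant $C$, a call in which $\Lambda$ has rank $n'$ generates at most $\ell^{CBn'/r}$ calls in total. The running time is therefore
\[
 N^{O(1)}\ell^{O(Br)}=2^{O(B\sqrt n\log^2\ell)}.
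\]
The error is one-sided and can be reduced by repetition, so Claim~\ref{cl:threshold} applies.
\end{proof}

\section{Proof of Theorem 3}\label{sec:lower}

The link between $\zh$-cuts and binary codes goes back to \cite{CF}, and the cuts used below also appear in linear programming decoding \cite{FWK}. We hide many sparse parity checks in a code by Alekhnovich's method \cite{Ale}. Such checks serve as a secret key in \cite{MTSB} and as a certificate of unsatisfiability in \cite{FKO}. What matters here is that the $\zh$-closure includes the cut of every parity check, whether or not we know it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H\in\{0,1\}^{p\times4d}$ with $1 \le p\le4d$. A \emph{check} is the support of a vector in the row space of $H$ over $\F_2$. Call a vector $e\in\{0,1\}^{4d}$ with support $I\ne\emptyset$ \emph{isolated} if there are nonempty multisets $\mathcal U_i$ of checks, $i\in I$, such that $U\cap I=\{i\}$ for all $U\in\mathcal U_i$ and
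\[
 \alpha_j:=\sum_{i\in I}\frac{|\{U\in\mathcal U_i\colon j\in U\}|}{|\mathcal U_i|}<1\qquad\text{for all }j\notin I.
\]

\begin{claim}\label{cl:isolated}
Let $e$ be isolated and $\lambda\ge0$. If $x\ge0$, $\allone^Tx\le\lambda|I|$, and $x(U)\ge\lambda$ for every check $U$ with $|U\cap I|=1$, then $x=\lambda e$.
\end{claim}
\begin{proof}\isclaim
Averaging over $\mathcal U_i$ and summing over $i\in I$ gives $x(I)+\sum_{j\notin I}\alpha_jx_j\ge\lambda|I|\ge\allone^Tx$. So $x$ vanishes outside $I$. Then $x_i\ge\lambda$ for every $i\in I$, and equality must hold.
\end{proof}

Given $h\in\{0,1\}^p$, an integer $\omega$ and an index $i \in [4d]$, consider the system
\begin{equation}\label{eq:system}
 Hx-2z=h,\qquad 0\le x\le\allone,\qquad \allone^Tx\le\omega,\qquad x_i\le0,
\end{equation}
with each equation written as two inequalities. It has between $4d$ and $8d$ variables and $O(d)$ rows, and it defines a polytope.

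\begin{claim}\label{cl:tdi}
Let $e$ be isolated, $h\equiv He\pmod2$ and $\omega=|I|$. The $\zh$-closure of \eqref{eq:system} is a single integral point if $e_i=0$, and it is empty if $e_i=1$. In both cases, \eqref{eq:system} together with its $\zh$-cuts is TDI.
\end{claim}
\begin{proof}\isclaim
Let $U$ be a check with $|U\cap I|=1$. Take rows of $Hx-2z\le h$ whose $x$-parts sum to the incidence vector of $U$ modulo 2, and take the rows $-x_j\le0$ for $j\in U$. These rows form an odd set, so $x(U)\ge1$ on the closure by \eqref{eq:slack}. By Claim~\ref{cl:isolated}, the closure contains no point other than $(e,\frac12(He-h))$. This point is integral, and it satisfies \eqref{eq:system} exactly when $e_i=0$.

An infeasible system is trivially TDI. For a feasible rational system, we use the following fact.
\begin{quote}
$(*)$ The nonnegative integer combinations of the left-hand sides of the implicit equalities form a group.
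\end{quote}
Indeed, by Farkas' lemma, some combination of these vectors in which every coefficient is a positive integer is zero. If the closure is a single point, every tight inequality is an implicit equality. The tight bounds put the unit vector of each $x_j$ into the group. Half the sum of row $j$ of $Hx-2z\le h$ and of the tight bounds on the $x$-variables occurring in it is a tight $\zh$-cut with $z$-part $-z_j$. So the group contains every integral vector. By complementary slackness, every integral objective has an integral optimal dual solution.
\end{proof}

\begin{claim}\label{cl:random}
Let the entries of $e\in\F_2^{4d}$ and $E\in\F_2^{4d\times d}$ be 1 with probability $\eta$, independently. With probability $1-o(1)$, the vector $e$ has weight at most $2\sqrt d$ and is isolated for every $H$ whose row space contains the columns of $E$.
\end{claim}
\begin{proof}\isclaim
The weight $\omega$ of $e$ has mean $\sqrt d$, so $1\le\omega\le2\sqrt d$ with probability $1-o(1)$. Fix such an $e$. Then $\omega\eta\le\frac12$. Let $\mathcal U_i$ consist of the supports of those columns of $E$ that meet $I$ exactly in $i$. Its size is binomial with mean
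\[
 \mu=d\eta(1-\eta)^{\omega-1}\ge\sqrt d/8.
\]
For $j\notin I$, the number of columns that contain $j$ and meet $I$ exactly once is binomial with mean $\omega\eta\mu\le\mu/2$. By Chernoff bounds, with probability $1-4d\,e^{-\Omega(\sqrt d)}$, all numbers of the first kind exceed $\frac34\mu$ and all numbers of the second kind are below $\frac34\mu$. Then $\alpha_j<1$ for all $j\notin I$.
\end{proof}

Suppose that an algorithm as in the theorem exists. We make its error probability exponentially small by repetition, and we stop it when it exceeds its time bound. Define a test $\textsc{Decode}(G,y)$ as follows. Compute a matrix $H$ whose rows form a basis of $\{v \in \F_2^{4d}\colon v^TG=0\}$, and let $h=Hy$ over $\F_2$. For each positive integer $\omega\le2\sqrt d$, form a vector $e'$ by setting $e_i'=0$ if the algorithm reports an integral solution of \eqref{eq:system}, and $e_i'=1$ otherwise. Accept if one of these vectors has weight at most $2\sqrt d$ and satisfies $He'=h$ over $\F_2$.

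The test takes time $2^{o(\sqrt d)}$. If $y=Gw+e$ for an isolated $e$ of weight at most $2\sqrt d$, it accepts with probability $1-o(1)$ by Claim~\ref{cl:tdi}. If $y$ is uniform, it accepts with probability at most $2^d(4d+1)^{2\sqrt d}/2^{4d}=2^{-\Omega(d)}$, however the algorithm behaves outside its promise. Let $\beta$ be the probability that it accepts an LPN sample $(G,Gw+e)$. Then $\textsc{Decode}$ distinguishes the two LPN distributions with advantage $\beta-2^{-\Omega(d)}$.

We construct a second distinguisher, which works when $\beta$ is small. Given $Y\in\F_2^{4d\times2d}$, let $\textsc{Test}(Y)$ draw the $d$ columns of $G$ independently and uniformly from the kernel of $Y^T$, draw fresh $w$ and $e$, and run $\textsc{Decode}(G,Gw+e)$. For $0\le j\le d$, let $Y_j$ consist of a uniform matrix $R\in\F_2^{4d\times d}$, followed by $j$ columns $Rw^{(1)}+e^{(1)},\dots,Rw^{(j)}+e^{(j)}$ drawn independently as in LPN, followed by $d-j$ uniform columns.

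For $Y=Y_d$, all vectors $e^{(j)}$ lie in the column space of $Y$, and hence in the row space of $H$. By Claim~\ref{cl:random}, $\textsc{Test}(Y_d)$ accepts with probability $1-o(1)$.

The matrix $Y_0$ is uniform. In this case the distribution of $G$ is invariant under left multiplication by invertible matrices. Also, $G$ has rank $d$ with probability at least $1-2^{-d}$, since the kernel has dimension at least $2d$. So $G$ is within total variation distance $o(1)$ of a uniform matrix, and $\textsc{Test}(Y_0)$ accepts with probability $\beta\pm o(1)$.

On input $(R,y)$, the second distinguisher chooses $j\in[d]$ uniformly, generates $Y_j$ from $R$, replaces column $d+j$ by $y$, and runs $\textsc{Test}$. The matrix is distributed as $Y_j$ if $(R,y)$ is an LPN sample, and as $Y_{j-1}$ if it is uniform. By telescoping, the advantage is $(1-\beta-o(1))/d$. Running one of the two distinguishers at random gives advantage at least $(1-o(1))/(2d)$, which breaks LPN in time $2^{o(\sqrt d)}$.
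\end{proof}

\section{Further results}\label{sec:further}

The procedure $\textsc{Search}$ needs no promise. By binary search, we can find a threshold $\gamma$ at which it returns a point while it fails at $\gamma+1$. This gives a dual bound at least as strong as that of the closure.

\begin{corollary}
Let $P$ be a polytope and $c\in\Z^n$. In time $m^{O(\sqrt n)}\ell^{O(1)}$, one can either conclude that $P_I=\emptyset$ or find an integer $\gamma\le\max\{c^Tx\colon x\in P_{1/2}(A,b)\}$ such that $c^Tx\le\gamma$ is valid for $P_I$.
\end{corollary}

Next, consider the binary clutter formed by the minimal supports of the solutions of a system $Hx=h$ over $\F_2$. We may assume that $H$ has independent rows. The $\zh$-closure of $Hx-2z=h$, $x\ge0$ is obtained by adding $x(U)\ge1$ for the members $U$ of the blocker. The blocker of an ideal clutter is ideal (see \cite{Cor}). So if the clutter is ideal, every vertex $(x,z)$ of the closure has the incidence vector of a member as its $x$-part, and then $z$ is integral too.

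\begin{corollary}
Given an ideal binary clutter on $n$ elements by a linear system over $\F_2$, and given nonnegative weights, a member of minimum weight can be found in time $n^{O(\sqrt n)}\ell^{O(1)}$.
\end{corollary}

To describe $P'$, it suffices to use multipliers supported on linearly independent rows. By Cramer's rule, their denominators divide a subdeterminant of $A$. If all subdeterminants are at most $\Delta$ in absolute value, then $P'=P^{(1)}_{1/q}(A,b)$ for $q=\Delta!$, and Theorem~\ref{thm:rounds} applies.

\begin{corollary}
Fix $\Delta\ge2$. Integer programs with $P'=P_I$ in which all subdeterminants of $A$ are at most $\Delta$ in absolute value can be solved in randomized time $2^{O(\sqrt n\log^2\ell)}$.
\end{corollary}

We now return to matchings. The \emph{perfect matching system} of a hypergraph has a variable $\xi_f\ge0$ for each edge $f$ and a degree equation $\sum_{f\ni v}\xi_f=1$ for each vertex $v$. For graphs, adding all $\zh$-cuts always makes it TDI \cite{CM}. The next result indicates that this fact alone does not explain why matching is easy.

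\begin{corollary}\label{cor:hyper}
Consider hypergraphs with edges of size at most three whose perfect matching system, together with its $\zh$-cuts, is TDI. Unless LPN can be broken in polynomial time, no randomized polynomial-time algorithm decides whether such a hypergraph has a perfect matching. The same holds for deciding whether a given perfect matching has minimum weight with respect to given 0/1 weights.
\end{corollary}
\begin{proof}
We replace \eqref{eq:system} in the proof of Theorem~\ref{thm:lower} by a hypergraph of polynomial size. Extend $H$ and $h$ by a row with index 0, where $H_{0i}=1$ for all $i$ and $h_0=\omega$.

We first build a digraph that evaluates the rows one after another. Its nodes are the triples $(j,i,a)$ with $0\le j\le p$ and $0\le i\le4d$, where $a\in\{0,\dots,4d\}$ if $j=0$ and $a\in\F_2$ if $j\ge1$. For $i=0$ we keep only $a=0$, and for $i=4d$ only $a=h_j$. For $\beta\in\{0,1\}$, \emph{layer} $(j,i)$ has an arc with label $\beta$ from $(j,i-1,a)$ to $(j,i,a+\beta H_{ji})$ whenever both nodes exist. We identify $(j,4d,h_j)$ with $(j+1,0,0)$, reading $j+1$ modulo $p+1$.

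Let $X^\beta_{j,i}$ be the sum of the variables of the arcs with label $\beta$ in layer $(j,i)$. The \emph{balance equations} are flow conservation at every node, together with
\[
 X^\beta_{j,i}=X^\beta_{j+1,i}\qquad\text{for }0\le j<p,\ i\in[4d],\ \beta=j\bmod2.
\]
Each arc occurs in two or three of them. For each balance equation, the hypergraph has two vertices, one for each side, and a \emph{slack edge} joining them. Each arc becomes the edge consisting of the sides in which it occurs. The slack edges form a perfect matching $M_0$, and each balance equation is the difference of two degree equations.

Put $x_i=X^1_{0,i}$ and $\lambda=X^0_{0,1}+X^1_{0,1}$. Let $W$ be the group of linear forms generated by the balance equations. Modulo $W$, the total flow in each layer equals $\lambda$, and therefore $X^1_{j,i}$ equals $x_i$ for all $j$. For fixed $j$, add the conservation equations at the nodes $(j,i,a)$ with $0<i<4d$, using the weights $a$. This shows that
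\[
 \sum_iH_{ji}x_i-h_j\lambda
\]
belongs to $W$ if $j=0$, and is congruent modulo 2 to an element of $W$ if $j\ge1$.

Assume now that $e$ is isolated, $h_j\equiv (He)_j \pmod 2$ for $j \ge 1$, and $\omega=|I|$. Let $f_0$ be the slack edge for conservation at $(0,0,0)$, so that $\lambda+\xi_{f_0}=1$ is a degree equation. If $U$ is a check with $|U\cap I|=1$, then $x(U)+\xi_{f_0}=1$ is, modulo 2, a sum of degree equations. These equations and the nonnegativity constraints of the variables in $x(U)+\xi_{f_0}$ form an odd set of rows. So the closure satisfies $x(U)\ge1-\xi_{f_0}=\lambda$, and Claim~\ref{cl:isolated} gives $x=\lambda e$.

All flow in layer $(j,i)$ thus uses the label $e_i$. It follows the unique directed cycle with these labels. The arcs of this cycle and the slack edges disjoint from them form a perfect matching $M_1$ with $f_0\notin M_1$. Hence the closure is the segment between the incidence vectors of $M_0$ and $M_1$.

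For the query with index $i$, delete the arcs with label 1 in layer $(0,i)$. Cuts restrict to cuts when edges are deleted. So the new closure is the same segment if $e_i=0$, and it consists of $M_0$ alone if $e_i=1$. If $f_0$ has weight 1 and all other edges have weight 0, then $M_0$ has minimum weight exactly when $e_i=1$. If we also delete $f_0$, the closure consists of $M_1$ alone if $e_i=0$ and is empty otherwise. Either problem can therefore be used in $\textsc{Decode}$.

It remains to verify total dual integrality for the nonempty closures. Consider the group in $(*)$. If the closure is a single perfect matching, the group contains the unit vectors of the unused edges and, by the degree equations, all other unit vectors. This suffices as before.

If the closure is the segment, let $\chi$ be the incidence vector of $M_1$ minus that of $M_0$. In the same way, the group contains the unit vectors of all edges outside $M_0\triangle M_1$. It also contains the sum of the unit vectors of any two intersecting edges $f\in M_0\setminus M_1$ and $f'\in M_1\setminus M_0$. These pairs form a connected bipartite graph on $M_0 \triangle M_1$, since otherwise switching on one component would give a third perfect matching. Hence the group consists of all integral vectors orthogonal to $\chi$. Let $c$ be an integral objective to be maximized, and assume by symmetry that $c^T\chi\le0$. Then $c$ is the sum of an element of the group and $-c^T\chi$ copies of the row $-\xi_{f'}\le0$, for any $f'\in M_1\setminus M_0$. All rows used are tight at $M_0$, so this is an integral optimal dual solution.
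\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:one} and~\ref{thm:rounds} are unconditional. Theorem~\ref{thm:lower} and Corollary~\ref{cor:hyper} depend on an average-case assumption, and we do not know a comparable lower bound from a standard worst-case assumption. The upper and lower bounds differ by logarithmic factors in the exponent. We also leave open whether Theorem~\ref{thm:rounds} can be derandomized.

The integer hulls in our reductions have dimension at most one. They give lower bounds for feasibility and optimization, and hence for separation, but not for membership. They also say nothing about full-dimensional hulls, such as matching polytopes and stable set polytopes of $t$-perfect graphs. A polynomial-time algorithm remains possible for packing systems with an integral $\zh$-closure, and for ideal binary clutters. If LPN is hard, such an algorithm has to use more than the integrality or total dual integrality of the closure.

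\end{document}
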